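\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[section]
\DeclareMathOperator{\had}{had}
\newcommand{\ad}{\overline d}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\title{The Sharp Constant for Small $k$-Connected Subgraphs\\
of $K_t$-Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin proved that for $k\ge t$, a $K_t$-minor-free graph whose average degree is
a large multiple of $k$ has a $k$-connected subgraph on $O(t\log t)$ vertices.
A theorem of Wang and Yang gives $O(t^2\log t/k)$ vertices for every $k$. We
find the asymptotically exact bound. If $k\to\infty$, $d/k\to\infty$ and
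$d=o(t\sqrt{\log t})$, then every $K_t$-minor-free graph of average degree at
least $d$ has a $k$-connected subgraph $H$ with
\[
 v(H)\le(1+o(1))\,\frac{k\,t^2\log d}{d^2}.
\]
Random graphs show that the constant $1$ is optimal whenever
$k/\log(d/k)\to\infty$. Up to an absolute constant, the upper bound holds for
all $k\ge1$ and $d\ge5k$. In particular, the factor $\log t$ in the
Wang--Yang bound can be replaced by $\log 2k$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are natural. We write $v(G)$,
$e(G)$ and $\ad(G):=2e(G)/v(G)$ for the order, size and average degree of $G$,
and $\had(G)$ for the largest order of a complete minor of $G$.

In reducing the Linear Hadwiger Conjecture to small graphs, Delcourt and
Postle~\cite{DP} showed that a dense $K_t$-minor-free graph has a highly
connected subgraph on $O(t\log^3t)$ vertices. Lin removed two logarithms.

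\begin{theorem}[Lin~\cite{Lin}]\label{thm:lin}
There is a constant $C$ such that, for $k\ge t\ge3$, every $K_t$-minor-free
graph $G$ with $e(G)/v(G)\ge Ck$ has a $k$-connected subgraph on at most
$C^2t\log t$ vertices.
\end{theorem}

Lin also showed that for fixed $A\ge2$ and large $t$, the hypothesis
$e(G)/v(G)\ge At$ does not force a $t$-connected subgraph on
$t\log t/(7200\mathrm eA^2)$ or fewer vertices. The conjecture has since been
proved by Norin and Steiner~\cite{NS}, and a version of Lin's argument with
explicit constants is used by Postle and Wood~\cite[Section~8]{PW}. The
strongest general result on small dense subgraphs that we know is the
following.

\begin{theorem}[Wang--Yang~\cite{WY}]\label{thm:wy}
For every $\alpha\in(0,1)$ there is $c_\alpha>0$ such that the following
holds. If $\ad(G)=d>0$ and every subgraph of average degree at least
$\alpha d$ has at least $n_0$ vertices, then $G$ has a minor of average degree
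at least $c_\alpha\sqrt{n_0d}$.
\end{theorem}

With the Kostochka--Thomason theorem and Lemma~\ref{lem:easy}(a) below, this
gives a $k$-connected subgraph on $O(kt^2\log t/d^2)$ vertices in every
$K_t$-minor-free graph of average degree $d\ge5k$. This route has two losses.
The minor keeps only a small constant fraction of the edges, and the
Kostochka--Thomason theorem costs a factor $\log t$ however small $d$ is. Our
main theorem removes both.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $C$ such that the following holds. Let
$k\ge C$ and $Ck\le d\le t\sqrt{\log t}/C$. Then every $K_t$-minor-free graph
$G$ with $\ad(G)\ge d$ has a $k$-connected subgraph $H$ with
\[
 v(H)\le(1+\varepsilon)\,\frac{k\,t^2\log d}{d^2}.
\]
\end{theorem}

The heart of the proof is Proposition~\ref{prop:sharp}. It says that an
expander with no small dense subgraph has a complete minor asymptotically as
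large as that of a random graph with the same numbers of vertices and edges.
For random graphs, this order was found by Bollob\'as, Catlin and
Erd\H{o}s~\cite{BCE} and by Fountoulakis, K\"uhn and Osthus~\cite{FKO}. For
expanders, it was obtained up to a constant factor by Krivelevich and
Nenadov~\cite{KN} and by Li, Xu and Zhou~\cite{LXZ}.

Like~\cite{DP,Lin}, we contract connected sets and count the lost edges. Our
sets are random walks with many leaves attached. They can cover almost all
vertices while losing almost no edges, and they produce a minor of constant
edge density. We group the vertices of that minor at random, following
Thomason~\cite{T01}, so that only about a $1/d$ fraction of the pairs of
groups are nonadjacent. As in~\cite{FKO}, the missing adjacencies are
supplied afterwards, in our case by the connected hitting sets of~\cite{KN}.
A separate sampling argument turns density into connectivity without the
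constant factor lost in Mader's theorem.

On the way we prove a bound with no restriction on the parameters. Its proof
is a smaller step beyond~\cite{LXZ,WY}.

\begin{theorem}\label{thm:uniform}
There is a constant $C$ such that the following holds. Let $G$ be
$K_t$-minor-free with $\ad(G)\ge d\ge2$.
\begin{enumerate}
\item[(a)] For $0<\eta<1$, $G$ has a subgraph of average degree at least
$(1-\eta)d$ on at most $C\eta^{-80}t^2\log d/d$ vertices.
\item[(b)] For every integer $k$ with $1\le k\le d/5$, $G$ has a $k$-connected
subgraph on at most $Ckt^2\log d/d^2$ vertices.
\end{enumerate}
\end{theorem}

Part (b) contains Theorem~\ref{thm:lin}. For fixed $k$ it gives $O(t^2)$
vertices, where Theorem~\ref{thm:wy} gives $O(t^2\log t)$. Finally, the
constant in Theorem~\ref{thm:main} cannot be lowered.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is $C$ such that the following holds. Let
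$Ck\le d\le t\sqrt{\log t}/C$ and $k\ge C\log(d/k)$. Then there is a
$K_t$-minor-free graph $G$ with $\ad(G)\ge d$ in which every $k$-connected
subgraph has more than $(1-\varepsilon)kt^2\log d/d^2$ vertices.
\end{theorem}

For example, take $k=t$ and $e(G)/v(G)\ge At$, as in Lin's lower bound. If
$A$ is fixed and large in terms of $\varepsilon$, and $t$ is large, then the
best possible bound on $v(H)$ is
\[
 (1\pm\varepsilon)\,\frac{t\log t}{4A^2}.
\]
We do not determine the leading constant when $d/k$ is bounded or when $d$ has
order $t\sqrt{\log t}$.

\section{Preliminaries}

For vertex sets $S,T$, let $e(S)$ count the edges inside $S$ and, for disjoint
sets, let $e(S,T)$ count the edges between them. Let $N(S)$ be the set of
vertices outside $S$ with a neighbor in $S$. A set is \emph{connected} if it
induces a connected graph. A \emph{$\theta$-random} set contains each vertex
independently with probability $\theta$. We put $x_+:=\max\{x,0\}$. In a
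hierarchy $a\ll b\ll\cdots$, each constant is sufficiently small in terms of
those to its right.

Let $h(G)$ be the minimum of $e(S,V(G)\setminus S)/|S|$ over
$1\le|S|\le v(G)/2$. A \emph{$(\phi,\Delta)$-expander} is a graph with at
least two vertices, maximum degree at most $\Delta$, and
$h(G)\ge\phi\Delta>0$. Its minimum degree is at least $\phi\Delta$. A set
$D\subseteq V(G)$ is \emph{$a$-sparse} if $|D|\le2v(G)/3$ and
$e(D,V(G)\setminus D)\le a|D|$.

\begin{theorem}[Kostochka~\cite{Kos}, Thomason~\cite{T84}]\label{thm:kt}
There is $c>0$ such that $\ad(G)\ge r\ge2$ implies
$\had(G)\ge cr/\sqrt{\log r}$.
\end{theorem}

\begin{theorem}[Mader~\cite{Mad}]\label{thm:mader}
If $\ad(G)\ge4k$, then $G$ has a $k$-connected subgraph.
\end{theorem}

\begin{lemma}[Wang--Yang~{\cite[Lemma~3.1]{WY}}]\label{lem:wy}
There is $c>0$ such that, for every integer $\Delta$, every
$(\phi,\Delta)$-expander on $n$ vertices has a minor of average degree at
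least $c\phi^8\sqrt{n\Delta}$.
\end{lemma}

\begin{lemma}\label{lem:easy}
Let $F$ be a graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $\ad(F)\ge4k$, then $F$ has a $k$-connected subgraph on at most
$6kn/\ad(F)$ vertices.
\item[(b)] Let $1\le x\le n$. If every set of at most $3x$ vertices spans at
most $M$ edges, then every set of at most $x$ vertices meets at most $2Mn/x$
edges.
\item[(c)] If $D$ is an inclusion-maximal $a$-sparse set and $|D|\le n/3$,
then $h(F-D)\ge a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a random set of $1+\lceil4k(n-1)/\ad(F)\rceil$ vertices induces
expected average degree at least $4k$; apply Theorem~\ref{thm:mader}. For (b),
cover $V(F)$ by at most $2n/x$ sets of size at most $2x$, and add the given
set to each. For (c), if $S$ witnessed $h(F-D)<a$, then
$|D\cup S|\le(n+|D|)/2\le2n/3$, and $D\cup S$ would be $a$-sparse.
\end{proof}

The next lemma is a form of~\cite[Lemma~3.1]{LXZ}; see also~\cite{KN}.

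\begin{lemma}\label{lem:delete}
Let $G$ be a $(\phi,\Delta)$-expander on $n$ vertices and put $W_0:=V(G)$.
Suppose that sets $T_i\subseteq W_{i-1}$ are presented one at a time, and put
$Y_i:=T_1\cup\dots\cup T_i$. As long as $|Y_i|\le\phi n/20$, we can choose
$W_i\subseteq W_{i-1}\setminus T_i$ so that $G[W_i]$ is a
$(\phi/4,\Delta)$-expander,
\[
 n-|W_i|\le5|Y_i|/\phi\qquad\text{and}\qquad e(Y_i,W_i)\ge\phi\Delta|Y_i|.
\]
\end{lemma}

\begin{proof}
Put $D_0:=\varnothing$. Inductively $|D_{i-1}|\le n/5$, and $D_{i-1}$ is
$(\phi\Delta/4)$-sparse in $G-Y_i$. Extend it to a maximal such set $D_i$, and
put $W_i:=V(G)\setminus(Y_i\cup D_i)$. As $|D_i|\le2n/3$,
\[
 \phi\Delta|D_i|/2\le e(D_i,V(G)\setminus D_i)\le\phi\Delta|D_i|/4+\Delta|Y_i|.
\]
So $|D_i|\le4|Y_i|/\phi\le n/5$, and Lemma~\ref{lem:easy}(c) applies. At least
$\phi\Delta(|Y_i|+|D_i|)$ edges leave $W_i$, and at most $\phi\Delta|D_i|/4$
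of them end in $D_i$.
\end{proof}

In a $(\phi,\Delta)$-expander on $n$ vertices with Laplacian $\mathcal L$, a
\emph{random walk} $X_1,\dots,X_\ell$ will mean the Markov chain with uniform
start and transition matrix $P:=I-\mathcal L/(2\Delta)$. This matrix is
symmetric and positive semidefinite. By Cheeger's inequality
$\lambda_2(\mathcal L)\ge h(G)^2/(2\Delta)$ (see~\cite{Moh}), its spectral gap
is at least $\gamma:=\phi^2/4$. Hence, for every real function $g$ on the
vertices,
\begin{equation}\label{eq:moment}
 \E\Bigl(\sum_{j=1}^\ell g(X_j)\Bigr)^2
 \le\frac{\ell^2\|g\|_1^2}{n^2}+\frac{8\ell\|g\|_2^2}{\phi^2n}.
\end{equation}
Also, deleting the rows and columns of a set $U$ from $P$ leaves a matrix of
norm at most $1-\gamma|U|/n$, so
\begin{equation}\label{eq:avoid}
 \mathbb P(\text{the walk avoids }U)\le(1-|U|/n)\,
 \mathrm e^{-\gamma(\ell-1)|U|/n}.
\end{equation}

We need the hitting lemma of Krivelevich and Nenadov~\cite[Lemma~3.1]{KN} with
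no lower bound on $n$, so we repeat their argument.

\begin{lemma}\label{lem:hit}
Let $U_1,\dots,U_q$, where $q\ge1$, be sets of at least $s>0$ vertices in a
$(\phi,\Delta)$-expander on $n$ vertices. Some connected set of at most
$9\phi^{-2}(n/s)\log(\mathrm e+qs/n)$ vertices meets every $U_i$.
\end{lemma}

\begin{proof}
Put $\Lambda:=\log(\mathrm e+qs/n)$ and take a random walk with
$\ell:=1+\lceil\Lambda n/(\gamma s)\rceil$. Let $B_j$ be the set of vertices
within distance $j$ of $U_i$. While $|B_j|\le n/2$ we have
$|B_j|\ge(1+j\phi)s$, and afterwards $n-|B_{j+1}|\le(1-\phi)(n-|B_j|)$. By
\eqref{eq:avoid}, the expected distance from the walk to $U_i$ is at most
\[
 \sum_{j\ge0}(1-|B_j|/n)\,\mathrm e^{-\Lambda|B_j|/s}
 \le\mathrm e^{-\Lambda}\sum_{j\ge0}\bigl(\mathrm e^{-j\phi}+(1-\phi)^j\bigr)
 \le3\mathrm e^{-\Lambda}/\phi.
\]
Add to the walk a shortest path to each $U_i$. The resulting set has expected
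size at most $\ell+3n/(\phi s)\le9\phi^{-2}\Lambda n/s$.
\end{proof}

The last tool says that sampling barely increases the maximum of a quadratic
function. Results of this kind are known~\cite{AFKK,BHHS,RV}; we prove the
version we use.

\begin{lemma}\label{lem:sample}
Let $|V|=n$. Let $B$ be a symmetric $V\times V$ matrix with zero diagonal,
entries in $[-1,1]$, and $\sum_{u,w}|B_{uw}|\le\Gamma n$. Let
$b\in\mathbb R^V$ and $f(x):=x^{\mathsf T}Bx+b^{\mathsf T}x$. If
$R\subseteq V$ is $\theta$-random and $\theta\Gamma\ge1$, then
\[
 \E\max_{S\subseteq R}f(\one_S/\theta)
 \le\max_{S\subseteq V}f(\one_S)+8\Gamma n(\theta\Gamma)^{-1/3}.
\]
\end{lemma}

\begin{proof}
Put $M(\omega):=\max\{f(x):0\le x\le\omega\}$ and $\chi:=\one_R/\theta$. Since
$f$ is affine in each coordinate, we must bound $\E M(\chi)-M(\one)$. Let
$m:=\lceil(\theta\Gamma)^{1/3}\rceil$. By a random choice, there is a
partition $V_1,\dots,V_m$ of $V$ such that the entries of $B$ inside the parts
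have total absolute value at most $\Gamma n/m$. Set these entries to zero.
This changes each of $\E M(\chi)$ and $M(\one)$ by at most $\Gamma n/m$.

Now pass from $\omega=\one$ to $\omega=\chi$, one part at a time. At step $i$,
condition on $\omega$ outside $V_i$, and let $y$ range over the vectors with
$0\le y\le\omega$ that vanish on $V_i$. Then
\[
 M(\omega)=\max_y\Bigl(f(y)+\sum_{u\in V_i}\omega_u\,(2(By)_u+b_u)_+\Bigr).
\]
So $M$ increases by at most
$\max_y\sum_{u\in V_i}(\chi_u-1)(2(By)_u+b_u)_+$. Let the $\tau_u$ be
independent uniform signs. We use symmetrization and the contraction
inequality (see~\cite[Chapter~4]{LT}), which states that
$\E\sup_z\sum_u\tau_u\varphi_u(z_u)\le\E\sup_z\sum_u\tau_uz_u$ for
$1$-Lipschitz functions $\varphi_u$. They bound the expected increase by
\[
 4\,\E\max_y\sum_{u\in V_i}\tau_u\chi_u(By)_u
 \le4\sum_{w\notin V_i}\omega_w\,\E\Bigl|\sum_{u\in V_i}\tau_u\chi_uB_{uw}\Bigr|
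 \le4\sum_{w\notin V_i}\omega_w\Bigl(\frac1\theta\sum_{u\in V_i}B_{uw}^2\Bigr)^{1/2}.
\]
Each $\omega_w$ has mean $1$. By Cauchy--Schwarz, the total over all $i$ is at
most $4n\sqrt{m\Gamma/\theta}$ in expectation. Adding $2\Gamma n/m$ gives the
bound.
\end{proof}

\section{Proof of the main theorem}

\subsection{The order of magnitude}

We first make the theorem of Li, Xu and Zhou~\cite{LXZ} polynomial in $\phi$.
The scheme of building branch sets and discarding some of them is that
of~\cite{KN}.

\begin{proposition}\label{prop:poly}
There is $c>0$ such that, for every integer $\Delta\ge2$, every
$(\phi,\Delta)$-expander $G$ on $n$ vertices has
$\had(G)\ge c\phi^{20}\sqrt{n\Delta/\log\Delta}$.
\end{proposition}

\begin{proof}
If $n\le\Delta^4$, apply Lemma~\ref{lem:wy} and Theorem~\ref{thm:kt}. So let
$n>\Delta^4$. Take absolute constants $c\ll1/C_1\ll c_1\ll1$ and put
\[
 \ell:=\bigl\lceil C_1\phi^{-7}\sqrt{n\log\Delta/\Delta}\,\bigr\rceil,
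 \qquad s:=c_1^3\phi^8\Delta\ell/16.
\]
We may assume that the claimed bound exceeds $1$. Then
$\phi^{-8}\le(2c)^{2/5}n^{1/4}$, which gives $\ell\Delta\le\phi n/100$.

We construct connected sets $T_1,T_2,\dots$, with $Y_i$ and $W_i$ as in
Lemma~\ref{lem:delete}, and stop as soon as $|Y_i|\ge\phi n/40$. At step $i$,
take a random walk with $\ell$ terms in $G[W_{i-1}]$, and let $S_i$ be its
vertex set. Apply \eqref{eq:moment} to the indicators of single vertices and
sum. The sum of the squared numbers of visits has expectation
$O(\ell/\phi^2)$. Applying it to the indicators of neighborhoods gives
$\E\sum_{v}|N(v)\cap S_i|^2=O(\Delta\ell/\phi^2)$. By Markov's inequality and
Cauchy--Schwarz, we can fix the walk so that
\[
 |S_i|\ge c_1\phi^2\ell\qquad\text{and}\qquad
 \sum_{v\in V(G)}|N(v)\cap S_i|^2\le\frac{\Delta\ell}{c_1\phi^2}.
\]
By Cauchy--Schwarz again, every set $U$ disjoint from $S_i$ satisfies
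\begin{equation}\label{eq:spread}
 e(S_i,U)\ge\phi\Delta|S_i|/4\quad\Longrightarrow\quad|N(S_i)\cap U|\ge s.
\end{equation}
In particular, $|N(S_i)\cap W_{i-1}|\ge s$.

We maintain that $T_j=S_j\cup S_j'$ with $|S_j'|\le\phi|S_j|/4$. Call $T_j$
\emph{alive} at step $i>j$ if $e(T_j,W_{i-1})\ge\phi\Delta|T_j|/2$. In that
case \eqref{eq:spread} gives $|N(S_j)\cap W_{i-1}|\ge s$. Since
$i\le n/(c_1\phi^2\ell)$, we have $is/n\le\Delta$. So Lemma~\ref{lem:hit}
gives a connected set $S_i'\subseteq W_{i-1}$ that meets $N(S_i)$, meets
$N(S_j)$ for every alive $T_j$, and has size
\[
 O\Bigl(\frac{n\log\Delta}{\phi^2s}\Bigr)
 =O\Bigl(\frac{\phi^4\ell}{c_1^3C_1^2}\Bigr)\le\frac{\phi|S_i|}4.
\]
Put $T_i:=S_i\cup S_i'$. This set is connected, and $|T_i|\le2\ell$.

When we stop, $|Y_i|\le\phi n/20$ and $e(Y_i,W_i)\ge\phi\Delta|Y_i|$. Hence
the sets that are still alive contain at least $\phi|Y_i|/2$ vertices, so
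there are at least $\phi^2n/(160\ell)$ of them. The sets $W_i$ are nested, so
these sets have been alive throughout and are pairwise adjacent.
\end{proof}

The following is a variant of~\cite[Lemma~3.2]{WY} in which the expander keeps
almost all vertices.

\begin{lemma}\label{lem:extract}
Let $0<\eta<1$, $n_0>0$ and $\ad(G)\ge d\ge2$. Suppose that every subgraph of
$G$ on at most $n_0$ vertices has average degree less than $(1-\eta)d$. Then
$G$ has a subgraph $F$ on $n>n_0$ vertices, with $\ad(F)\ge(1-\eta)d$, such
that the following hold for $\sigma:=10^{-4}\eta(n_0/n)^{1/100}$.
\begin{enumerate}
\item[(a)] If $0<\zeta\le1/4$ and $\Delta\ge2d/(\zeta\sigma)$, then deleting
at most $\zeta n$ vertices from $F$ leaves a
$(\sigma d/\Delta,\Delta)$-expander.
\item[(b)] $\had(G)\ge c\eta^{40}(n/n_0)^{1/10}\sqrt{n_0d/\log d}$, where
$c>0$ is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
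The function $g(x):=1-\eta(1+x/n_0)^{-1/100}$ is increasing and concave, with
values in $[1-\eta,1)$. Choose $F\subseteq G$ with $\ad(F)\ge d\,g(v(F))$,
having as few vertices as possible and then as few edges as possible. Then
$n>n_0$, $\ad(F)\le2d$ and $g'(n)\ge33\sigma/n$. Let $(X,Y,Z)$ be a partition
of $V(F)$ with $X,Z\ne\varnothing$ and $|X|\le2n/3$. By minimality,
\begin{align*}
 2e(X,Z)&\ge2e(F)-2e(X\cup Y)-2e(Y\cup Z)\\
 &\ge d\bigl((n-|X|)(g(n)-g(n-|X|))-|Y|\bigr)\ge d\,(11\sigma|X|-|Y|).
\end{align*}
Let $Y$ be the set of vertices of degree greater than $\Delta$ in $F$, so that
$|Y|\le\zeta\sigma n$. By the displayed inequality, every $\sigma d$-sparse
set of $F-Y$ has at most $\zeta n/9$ vertices. Lemma~\ref{lem:easy}(c) now
gives (a).

For (b), take $\zeta=1/4$ and $\Delta=\lceil8d/\sigma\rceil$. Then
$\sigma d/\Delta\ge\sigma^2/9$ and $\Delta/\log\Delta\ge d/\log d$, so
Proposition~\ref{prop:poly} gives
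$\had(G)=\Omega(\sigma^{40}\sqrt{nd/\log d})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
If (a) fails, then Lemma~\ref{lem:extract}(b) with
$n_0=C\eta^{-80}t^2\log d/d$ gives $\had(G)\ge c\sqrt C\,t\ge t$. For (b),
apply (a) with $\eta=1/5$, then apply Lemma~\ref{lem:easy}(a) and enlarge $C$.
\end{proof}

\subsection{Complete minors in locally sparse expanders}

\begin{proposition}\label{prop:sharp}
For all $\eta\in(0,1/8)$ and $\phi\in(0,1)$ there is $\alpha>0$ such that the
following holds whenever $\Delta$ and $n/\Delta$ are sufficiently large. Let
$G$ be a $(\phi,\Delta)$-expander on $n$ vertices such that
\begin{equation}\label{eq:local}
 e(S)\le\alpha\Delta|S|\qquad\text{whenever }|S|\le\alpha n.
\end{equation}
Then $\had(G)\ge(1-8\eta)\sqrt{2e(G)/\log\Delta}$.
\end{proposition}

\begin{proof}
Put $\theta:=\eta\phi/20$ and $\psi:=\theta\phi/8$, and choose constants
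\[
 \xi\ll\rho\ll\alpha\ll1/L\ll\psi,
\]
with $L$ an integer. Asymptotic notation refers to
$\min\{\Delta,n/\Delta\}\to\infty$ with all these constants fixed. Put
$\ell:=\lfloor\sqrt{\rho n/\Delta}\rfloor$, so that
$\rho n/2\le\Delta\ell^2\le\rho n$ and $\ell\Delta=o(n)$.

We begin by reserving two sets. One will hold the random walks, and the other
will be used to finish the minor.

\begin{claim}\label{clm:reserve}
There are disjoint sets $W,W'$, each of size $(\theta+o(1))n$ and inducing a
$(\psi,\Delta)$-expander, such that all but $o(n)$ vertices of $G$ have at
least $\psi\Delta$ neighbors in each of them.
\end{claim}

\begin{proof}
There are two disjoint random sets, each of which is $\theta$-random. So it
suffices to find one such set inside a $\theta$-random set $R$ with
probability $1-o(1)$.

Put $\lambda:=\phi\Delta/n\le1$. For $u\ne w$ put
$B_{uw}:=\one_{uw\in E(G)}-\lambda$, and put $b_u:=\lambda(n-1)-\deg u$. The
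function $f$ of Lemma~\ref{lem:sample} satisfies
\[
 f(\one_S)=\lambda|S|(n-|S|)-e(S,V(G)\setminus S)\le0.
\]
Apply that lemma with $\Gamma=2\Delta$. The maximum on its left side is
nonnegative, so Markov's inequality shows that, with probability $1-o(1)$, all
$S\subseteq R$ satisfy
\[
 2e(S)+\lambda|S|(\theta n-|S|)\le\theta\sum_{u\in S}\deg u+o(\Delta n).
\]
With probability $1-o(1)$ we also have $|R|=(\theta+o(1))n$ and
\begin{equation}\label{eq:degrees}
 \sum_{u\in V(G)}\bigl||N(u)\cap R|-\theta\deg u\bigr|=o(\Delta n),
\end{equation}
since this sum has expectation at most $n\sqrt\Delta$. For $S\subseteq R$ with
$|S|\le2|R|/3$ it follows that
\[
 e(S,R\setminus S)\ge\lambda|S|(\theta n-|S|)-o(\Delta n)
 \ge2\psi\Delta|S|-o(\Delta n).
\]
Thus a maximal $\psi\Delta$-sparse set of $G[R]$ has $o(n)$ vertices. Delete
it and use Lemma~\ref{lem:easy}(c). Estimate \eqref{eq:degrees} survives the
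deletion, and it gives the statement about neighbors.
\end{proof}

\begin{claim}\label{clm:blocks}
There are $n'$ disjoint connected sets outside $W$, called \emph{blocks}, with
$n/(2L\ell)\le n'\le n/\ell$, such that each block has at least $2\Delta\ell$
neighbors in $W$ and at least $(1-\eta/2)e(G)$ pairs of blocks are adjacent.
\end{claim}

\begin{proof}
We first record a consequence of \eqref{eq:local}. For $1\le|S|\le\alpha n/2$,
put $g_S(x):=|N(x)\cap S|/\Delta$. Then $\|g_S\|_1\le|S|$ and $g_S\le1$. Let
$T$ consist of $|S|$ vertices with the largest values of $g_S$. Then
$\sum_{x\in T}g_S(x)\le2e(S\cup T)/\Delta\le4\alpha|S|$, so $g_S\le4\alpha$
outside $T$. Therefore
\begin{equation}\label{eq:l2}
 \|g_S\|_2^2\le8\alpha|S|.
\end{equation}

Let $Y_0$ be the set of vertices outside $W\cup W'$ with at least $\psi\Delta$
neighbors in each of $W$ and $W'$. Then $|Y_0|\ge(1-3\theta)n$. We construct
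disjoint blocks $C_i\cup B_i$ one at a time. Here $C_i\subseteq W'$ is
connected, $|C_i|\le\ell$, $B_i\subseteq Y_0\cap N(C_i)$, and
\begin{equation}\label{eq:block}
 \frac{\psi L\ell}5\le|B_i|\le L\ell,\qquad
 \sum_{Q\in\mathcal P_{i-1}}\bigl(|N(Q)\cap B_i|-1\bigr)_+
 \le\alpha^{1/4}\Delta|B_i|,
\end{equation}
where $\mathcal P_{i-1}$ is the partition of $V(G)$ into $B_1,\dots,B_{i-1}$
and singletons. We continue while the unused part $Y$ of $Y_0$ has at least
$\theta n$ vertices.

At step $i$, the earlier sets $C_j$ contain at most $5n/(\psi L)$ vertices.
Lemma~\ref{lem:delete} gives a set $U\subseteq W'$ avoiding them such that
$G[U]$ is a $(\psi/4,\Delta)$-expander and $|W'\setminus U|\le\psi\theta n/2$.
Thus $\theta n/2\le|U|\le2\theta n$ and $e(Y,U)\ge\psi\theta\Delta n/2$.

Take a random walk $X_1,\dots,X_\ell$ in $G[U]$, and let $C_i$ be its vertex
set. Given the walk, make $L$ trials at each $X_j$, all independently. A trial
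at $X_j$ returns each $G$-neighbor of $X_j$ with probability $1/\Delta$, and
otherwise returns nothing. Let $B_i$ be the set of returned vertices that lie
in $Y$. Each trial returns a vertex of $Y$ with probability
$e(Y,U)/(\Delta|U|)\ge\psi/4$.

For a set $S$ with $|S|\le L\ell\Delta$, let $Z_S$ count the ordered pairs of
distinct trials that both return vertices of $S$. By \eqref{eq:moment},
\eqref{eq:l2} and $\Delta\ell^2\le\rho n$,
\[
 \E Z_S\le L^2\,\E\Bigl(\sum_jg_S(X_j)\Bigr)^2
 \le L^2\Bigl(\frac{4L\rho}{\theta^2}+\frac{2048\alpha}{\psi^2\theta}\Bigr)
 \frac{\ell|S|}n\le\frac{\sqrt\alpha\,\ell|S|}n.
\]
Summing over singletons $S$ bounds the repetitions, so
$\E|B_i|\ge\psi L\ell/4-\sqrt\alpha\,\ell$. Let $\Sigma$ be the sum in
\eqref{eq:block}. We have $\Sigma\le\sum_QZ_{N(Q)}$, where
$|N(Q)|\le L\ell\Delta$ and $\sum_Q|N(Q)|\le\Delta n$. Hence
$\E\Sigma\le\sqrt\alpha\,\Delta\ell$. Some outcome therefore has
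\[
 |B_i|-\frac{\Sigma}{\alpha^{1/4}\Delta}\ge\frac{\psi L\ell}5,
\]
and this outcome satisfies \eqref{eq:block}.

When the process stops, at most $4\theta n$ vertices lie outside
$\bigcup_iB_i$. With \eqref{eq:block}, this gives the bounds on $n'$. The
vertices of $W$ are singletons of $\mathcal P_{i-1}$, so
\[
 |N(B_i)\cap W|\ge(\psi-\alpha^{1/4})\Delta|B_i|\ge2\Delta\ell.
\]
Finally, in passing from $\mathcal P_{i-1}$ to $\mathcal P_i$, the number of
adjacent pairs of parts drops by at most
$e(B_i)+\Sigma\le2\alpha^{1/4}\Delta|B_i|$, using \eqref{eq:local}. So the
number of adjacent pairs among the $B_i$ is at least
$e(G)-(2\alpha^{1/4}+4\theta)\Delta n$. This is at least $(1-\eta/2)e(G)$,
because $e(G)\ge\phi\Delta n/2$.
\end{proof}

Let $J$ be the adjacency graph of the blocks, and put
\[
 p:=\frac{2e(J)}{(n')^2},\qquad
 m:=\Bigl\lceil\sqrt{\frac{\log\Delta}{(1-4\eta)p}}\,\Bigr\rceil,\qquad
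 r:=\lfloor n'/m\rfloor.
\]
Claim~\ref{clm:blocks} gives $\phi\rho/4\le p\le1$ and $n'\ge\Delta$. Hence
$m\to\infty$ and $m^2=o(n')$. Call two $m$-tuples of blocks \emph{firmly
adjacent} if an edge of $J$ remains between them after any deletion of at most
$\xi m$ entries from each.

\begin{claim}\label{clm:groups}
There are at least $(1-2\eta)r$ disjoint groups of $m$ blocks such that each
group is firmly adjacent to all but at most $4r/(\eta\Delta)$ of the others.
\end{claim}

\begin{proof}
For $x\in V(J)$ put $w(x):=\deg_J(x)/n'$. The mean of $w$ is $p$. Let $A$ and
$A'$ be $m$-tuples whose entries are independent and uniform in $V(J)$. Call
$x$ \emph{weak} for $A$ if at most $\xi m$ entries of $A$ are adjacent to $x$.
Since $\xi\ll\rho$,
\[
 \mathbb P(x\text{ is weak for }A)
 \le\binom m{\lfloor\xi m\rfloor}(1-w(x))^{(1-\xi)m}
 \le\mathrm e^{-m(w(x)-\eta p)}.
\]
Thus
\[
 Z(A):=\frac1{n'}\sum_{x\text{ weak for }A}\mathrm e^{m(w(x)-\eta p)}
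\]
has expectation at most $1$. Call $A$ \emph{good} if $Z(A)\le m$ and the sum
of $w$ over its entries is at least $(1-\eta)pm$. By the inequalities of
Markov and Chebyshev, $A$ is good with probability $1-o(1)$.

Call a pair of tuples \emph{bad} if both are good but they are not firmly
adjacent. Fix a good $A$. If $A'=(x_1,\dots,x_m)$ forms a bad pair with $A$,
then there is a set $I$ of at least $(1-\xi)m$ indices for which
\[
 \prod_{i\in I}\one_{x_i\text{ weak for }A}\;\mathrm e^{m(w(x_i)-\eta p)}
 \ge\mathrm e^{m^2((1-\eta)p-\xi-\eta p)}\ge\mathrm e^{(1-3\eta)pm^2}.
\]
For fixed $I$, the product has expectation $Z(A)^{|I|}\le m^m$. So the pair is
bad with probability at most
\[
 (2m)^m\mathrm e^{-(1-3\eta)pm^2}\le\mathrm e^{-(1-4\eta)pm^2}\le1/\Delta.
\]

Now order $V(J)$ at random and cut off $r$ groups of size $m$. Any two groups
are distributed as $(A,A')$ conditioned on having $2m$ distinct entries, an
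event of probability $1-o(1)$. So for some ordering, at most $\eta r$ groups
are not good and at most $2r^2/\Delta$ unordered pairs are bad. Discard the
groups that are not good, and the at most $\eta r$ groups that lie in more
than $4r/(\eta\Delta)$ bad pairs.
\end{proof}

It remains to turn the groups into branch sets. We process them in order,
using Lemma~\ref{lem:delete} to maintain a shrinking set $W^*\subseteq W$ that
induces a $(\psi/4,\Delta)$-expander. Put $s:=\Delta\ell$, and call a block
\emph{exhausted} once it has fewer than $s$ neighbors in $W^*$.

If more than $\xi m$ blocks of the current group are exhausted, skip the
group. Otherwise \emph{retain} its unexhausted blocks. Use Lemma~\ref{lem:hit}
to choose a connected set $T\subseteq W^*$ that meets the neighborhood of
\begin{itemize}
\item every retained block of the current group, and
\item one retained, unexhausted block from each earlier group that has such a
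block and is not firmly adjacent to the current group.
\end{itemize}
The branch set of the group is the union of $T$ and its retained blocks, and
it is connected. Remove $T$ and update $W^*$.

The number $q$ of sets to be met is at most $m+4r/(\eta\Delta)$. As
$r\le n/(\ell m)$, we have $qs/n=O(m)$, and so $|T|=O((n/s)\log m)$. All the
sets $T$ together contain
\[
 O\Bigl(\frac n{\ell m}\cdot\frac{n\log m}{\Delta\ell}\Bigr)
 =O\Bigl(\frac{n\log m}m\Bigr)=o(n)
\]
vertices. Thus Lemma~\ref{lem:delete} applies throughout, and
$|W\setminus W^*|=o(n)$ at the end.

An exhausted block has lost more than $s$ neighbors, and each vertex is
adjacent to at most $\Delta$ blocks. So only $o(\Delta n/s)=o(n')$ blocks are
ever exhausted, and only $o(r)$ groups end with more than $\xi m$ exhausted
blocks. None of the other groups was skipped, and each has a retained block
that is never exhausted. Their branch sets are therefore pairwise adjacent,
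either by firm adjacency or through the set $T$ of the later group. Hence
\[
 \had(G)\ge(1-3\eta)r
 =(1-3\eta-o(1))\sqrt{\frac{(1-4\eta)\,2e(J)}{\log\Delta}}
 \ge(1-8\eta)\sqrt{\frac{2e(G)}{\log\Delta}}.\qedhere
\]
\end{proof}

\subsection{From density to connectivity}

The next lemma improves the factor $6$ in Lemma~\ref{lem:easy}(a) to $1+o(1)$.

\begin{lemma}\label{lem:connect}
For every $\eta\in(0,1/20]$ there is $K$ such that the following holds. Let
$k\ge K$ and $0<p\le1/K$. If $\ad(F)\ge\max\{Kk,\,p\,v(F)\}$, then $F$ has a
$k$-connected subgraph on at most $(1+6\eta)k/p$ vertices.
\end{lemma}

\begin{proof}
Choose $1/K\ll\xi\ll\beta\ll\eta$. Write $n:=v(F)$ and $\pi:=\ad(F)/n$.
Whenever some set $S$ violates
\begin{equation}\label{eq:upper}
 2e(S)\le\pi|S|^2+\xi\pi n^2,
\end{equation}
replace $F$ by $F[S]$ and update $n$ and $\pi$. This multiplies $\pi$ by at
least $1+\xi$, and $\ad(F)$ by at least $\xi$. Within $O(1/\xi)$ steps, during
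which $\ad(F)\ge4k$, either $\pi\ge6p$ or the process stops. In the first case
Lemma~\ref{lem:easy}(a) finishes the proof. So assume that $p\le\pi<6p$,
$\ad(F)\ge4k$, and \eqref{eq:upper} holds for all $S$.

Put $r_0:=(1+5\eta)k/\pi\le n$, and let $R$ be $(r_0/n)$-random. Define
\[
 M:=\max_{S\subseteq R}\bigl(2e(S)-\pi|S|^2\bigr),\qquad Q:=2e(R)-\pi|R|^2.
\]
Lemma~\ref{lem:sample}, with $B_{uw}=\one_{uw\in E(F)}-\pi$ for $u\ne w$,
$b=0$ and $\Gamma=2\pi n$, gives
\[
 \E M\le(\xi+1/n+16k^{-1/3})\pi r_0^2\le2\xi\pi r_0^2.
\]
Also $\E Q\ge-\pi r_0$ and $2M-Q\ge\max\{M,-Q\}\ge0$. Apply Markov's
inequality to $2M-Q$ and Chebyshev's inequality to $|R|$. We obtain a set $R$
of size $r=(1\pm\xi)r_0$ such that
\begin{equation}\label{eq:R}
 2e(R)\ge(1-11\xi)\pi r^2,\qquad
 2e(S)\le\pi|S|^2+11\xi\pi r^2\quad\text{for all }S\subseteq R.
\end{equation}
Note that $k\le\pi r\le2k$.

Take a maximal family of disjoint nonempty subsets of $R$, each of size at
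most $\beta r$ and inducing average degree at least $\eta k$. Let $X$ be their
union. Then $|X|\le\beta r$. Otherwise some subfamily has a union $X'$ with
$\beta r\le|X'|\le2\beta r$, and \eqref{eq:R} gives the false inequality
$\eta k\beta r\le2e(X')\le10\beta^2kr$. By \eqref{eq:R} and
Lemma~\ref{lem:easy}(b), $X$ meets at most $10\beta\pi r^2$ edges of $F[R]$.

Let $H$ be an induced subgraph of $F[R\setminus X]$ maximizing
$\Psi(H):=2e(H)-(1-\eta)\pi v(H)^2$, and put $z:=v(H)$. Comparing $H$ with
$F[R\setminus X]$ and using \eqref{eq:R}, we get
\[
 (\eta-21\beta)\pi r^2\le\Psi(H)\le\eta\pi z^2+11\xi\pi r^2,
\]
so $z\ge(1-\eta)r$. By maximality, any $a$ vertices of $H$ meet at least
$(1-\eta)\pi a(z-a/2)$ edges of $H$. Taking $a=1$ shows that $H$ has minimum
degree at least $(1+\eta)k$.

Suppose that $H-Z$ is disconnected, where $|Z|<k$. Let $A$ be the vertex set
of a smallest component, and put $a:=|A|\le z/2$. The graph $H[A]$ has minimum
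degree greater than $\eta k$, so $a>\beta r$ by the choice of $X$. Also
$|Z|<\pi r\le6r/K\le a/10$. Every edge of $H$ meeting $A$ lies in $A\cup Z$,
so \eqref{eq:R} gives
\[
 \tfrac32(1-\eta)\pi az\le2e(A\cup Z)\le1.21\pi a^2+11\xi\pi r^2
 \le2\pi a^2\le\pi az,
\]
a contradiction. Thus $H$ is $k$-connected, and $v(H)\le r\le(1+6\eta)k/p$.
\end{proof}

\subsection{Completing the proof}

Put $p_0:=d^2/(t^2\log d)$. By considering $d\ge\sqrt t$ and $d<\sqrt t$
separately, we see that for $C\ge3$,
\begin{equation}\label{eq:p0}
 C\le d\le t\sqrt{\log t}/C\quad\Longrightarrow\quad p_0\le2/C^2.
\end{equation}

\begin{proposition}\label{prop:density}
For every $\varepsilon\in(0,1)$ there is $\beta>0$ such that the following
holds. If $d\ge1/\beta$ and $p_0\le\beta$, then every $K_t$-minor-free graph
$G$ with $\ad(G)\ge d$ has a subgraph $F$ with
$\ad(F)\ge\max\{\beta d,\,(1-\varepsilon)p_0\,v(F)\}$.
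\end{proposition}

\begin{proof}
Put $\eta:=\varepsilon/20$, $p:=(1-\varepsilon)p_0$ and $n_0:=(1-\eta)d/p$.
The constants $K,\zeta,\sigma_0,\phi,\alpha$ below depend only on
$\varepsilon$, and $\beta$ is small in terms of all of them. If the conclusion
fails, then
\begin{equation}\label{eq:U}
 2e(S)<|S|\max\{\beta d,\,p|S|\}\qquad\text{for all nonempty }S\subseteq V(G).
\end{equation}
So Lemma~\ref{lem:extract} applies. Let $F$, $n$ and $\sigma$ be as given
there. Since $n_0d/\log d\ge t^2$ and $\had(G)<t$, part (b) shows that
$n\le Kn_0$ for some $K=K(\varepsilon)\ge1$. Hence $(1-\eta)d\le pn\le Kd$ and
$\sigma\ge\sigma_0:=10^{-4}\eta K^{-1/100}$. Put
\[
 \zeta:=\frac\eta{18K},\qquad\Delta:=\frac{2d}{\zeta\sigma_0},\qquad
 \phi:=\frac{\zeta\sigma_0^2}2.
\]
By part (a), deleting at most $\zeta n$ vertices from $F$ leaves a
$(\phi,\Delta)$-expander $G_1$. By \eqref{eq:U}, a set of at most $3\zeta n$
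vertices spans at most $9\zeta^2pn^2/2$ edges. So by Lemma~\ref{lem:easy}(b),
the deletion removes at most $9\zeta pn^2\le\eta dn/2$ edges. Therefore
$2e(G_1)\ge(1-2\eta)dn_0$.

Let $\alpha$ be given by Proposition~\ref{prop:sharp} for $\eta$ and $\phi$.
If $|S|\le\alpha v(G_1)$, then \eqref{eq:U} gives
$e(S)\le\alpha Kd|S|\le\alpha\Delta|S|$. As $\beta$ is small, both $\Delta$
and $v(G_1)/\Delta=\Omega_\varepsilon(1/p)$ are large, and
$\log d\ge(1-\eta)\log\Delta$. Proposition~\ref{prop:sharp} yields
\[
 \had(G)^2\ge(1-8\eta)^2(1-2\eta)(1-\eta)\frac{dn_0}{\log d}
 \ge\frac{1-20\eta}{1-\varepsilon}\,t^2=t^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\eta\in(0,1/20]$ with $(1+6\eta)/(1-\eta)\le1+\varepsilon$. Let $K$ be
given by Lemma~\ref{lem:connect}, and let $\beta$ be given by
Proposition~\ref{prop:density} with $\eta$ in place of $\varepsilon$. Take $C$
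large in terms of $K$ and $\beta$. By \eqref{eq:p0}, the proposition applies.
It gives a subgraph $F$ with $\ad(F)\ge\beta Ck\ge Kk$ and
$\ad(F)\ge(1-\eta)p_0v(F)$. Lemma~\ref{lem:connect} with $p=(1-\eta)p_0$ gives
a $k$-connected subgraph on at most $(1+\varepsilon)k/p_0$ vertices.
\end{proof}

\section{A matching lower bound}

As in~\cite{Lin}, the example is a binomial random graph. The bound on its
complete minors is the first-moment argument of~\cite{BCE,FKO}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\varepsilon<1/2$. Put $\eta:=\varepsilon/12$,
\[
 n:=\lceil(1-10\eta)d/p_0\rceil,\qquad p:=(1+\eta)d/n,
\]
and let $G\sim G(n,p)$. Here $o(1)$ refers to $C\to\infty$, which forces
$k,d,t,n\to\infty$ and, by \eqref{eq:p0}, $p\to0$. Note that
$pn^2/t^2\le(1-8\eta)\log d$ and $t^2\ge nd/\log d$. By Chebyshev's
inequality, $\ad(G)\ge d$ with probability $1-o(1)$.

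A $K_t$ minor gives a rooted forest in $G$ with $t$ pairwise adjacent trees.
Such a forest is specified by declaring each vertex to be unused, a root, or
the child of a named vertex. So the sum of $p^{e(\Phi)}$ over all rooted
forests $\Phi$ on subsets of $V(G)$ is at most $(2+pn)^n$. In a forest with
$t$ trees, at least $\eta t$ trees have at most $(1+2\eta)n/t$ vertices. Two
such trees are nonadjacent with probability at least
\[
 (1-p)^{(1+2\eta)^2n^2/t^2}\ge d^{\eta-1}.
\]
These events are independent of each other and of the edges of the forest.
Hence
\[
 \mathbb P(\had(G)\ge t)
 \le(2+2d)^n\exp\Bigl(-\frac{\eta^2t^2d^{\eta-1}}4\Bigr)
 \le(2+2d)^n\exp\Bigl(-\frac{\eta^2nd^\eta}{4\log d}\Bigr)=o(1).
\]

A $k$-connected subgraph on $s$ vertices has $s>k$ and at least $ks/2$ edges.
Suppose that $x:=ps/k\le1-\eta$. By the Chernoff bound, a given set of $s$
vertices spans at least $ks/2$ edges with probability at most
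$(x\mathrm e^{1-x})^{ks/2}$. Since $x\mathrm e^{1-x}\le\mathrm e^{-\eta^2/2}$,
the expected number of such sets is at most
\[
 \Bigl(\frac{2\mathrm ed}{xk}\,(x\mathrm e^{1-x})^{k/2}\Bigr)^s
 \le\Bigl(\frac{2\mathrm e^2d}k\,\mathrm e^{-\eta^2(k-2)/4}\Bigr)^s\le2^{-s},
\]
where we used $k\ge C\log(d/k)$. The sum over $s>k$ is $o(1)$.

So some $K_t$-minor-free graph with average degree at least $d$ has no
$k$-connected subgraph on at most $(1-\eta)k/p$ vertices. Finally,
$(1-\eta)k/p\ge(1-12\eta)k/p_0=(1-\varepsilon)kt^2\log d/d^2$.
\end{proof}

\medskip
\noindent\textbf{Statement of AI Use.}
The proofs and the text were produced by an AI model. They have not been
refereed or formally verified.

\end{document}
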